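\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{problem*}{Problem}

\begin{document}

\title[Thin Sets and Extremally Disconnected Groups]{Thin Sets, Rapid Filters,\\
and Countable Extremally Disconnected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reznichenko and Sipacheva proved that if there is a countable nondiscrete extremally
disconnected group, then there is a rapid ultrafilter. We give a short self-contained proof of
this theorem and of their two main theorems on discrete subsets of countable groups. All three
follow from one pigeonhole estimate. The proof also extends their theorem on two disjoint
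discrete sets from Boolean groups to all Abelian and all residually finite groups.
\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

This note concerns the countable case of a problem from~\cite{Arh67}.

\begin{problem*}[Arhangel'skii, 1967]
Can one prove in ZFC that some nondiscrete Hausdorff topological group is extremally disconnected?
\end{problem*}

A space is \emph{extremally disconnected} if its open sets have open closures; in such a space,
disjoint open sets have disjoint closures. Consistent examples of nondiscrete groups with this
property go back to Sirota~\cite{Sirota}. Reznichenko and Sipacheva \cite[Corollary~4.6]{RS}
showed that \emph{a countable example can exist only if there is a rapid ultrafilter}
(Corollary~\ref{ED} below). Miller~\cite{Miller} had proved it consistent that there are no rapid
ultrafilters, so for countable groups the answer is negative.

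They obtained this from two theorems of independent interest \cite[Theorems~2.6 and~3.3]{RS}.
First, \emph{if the neighborhood filter of the identity in a countable nondiscrete group is not
rapid, then some discrete subset has exactly one limit point} (Theorem~\ref{one}). Second,
\emph{in the absence of rapid ultrafilters, the zero of a countable nondiscrete Boolean group is
the only limit point of each of two disjoint discrete sets} (Theorem~\ref{two}). Our purpose is to
prove all three results more simply.

The proof in \cite{RS} begins with a class of large sets, called vast, which are shown to form a
filter by means of Ramsey's theorem. These sets and Miller's characterization of nonrapid filters
produce one discrete set. In the Boolean case, an ultrafilter is then used to cut this set down to
a union of finite blocks with disjoint supports. The construction is repeated for a filter
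concentrated on the blocks, and the second discrete set is found among sums of elements of
different blocks. Sipacheva's later account~\cite{Sip17} rests on the same large sets, there called
fat.

We argue in the opposite direction and bound the size of a neighborhood directly. The point is
that a \emph{thin} set can be added to Schur's counting argument~\cite{Schur} for product-free sets
at the cost of an additive constant in the recursion (Lemma~\ref{count}). So the second discrete
set need not be built out of the first: it is enough to delete the first. This removes the blocks,
the ultrafilter selection, and the auxiliary filter, and the two theorems become instances of one
statement (Proposition~\ref{main}). Vast sets, Ramsey's theorem, and Miller's characterization are
not used either.

Several ingredients are borrowed. The form of the set $D$ in Proposition~\ref{main} comes from
\cite[Statement~1.11]{RS}, and product-free neighborhoods and subgroups of finite index are used
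for the same ends in \cite{RS, Sip17}. The alternative that either some set of a suitable family
accumulates at zero or none does appears in Sipacheva's paper~\cite{Sip14} on groups with many
open subgroups. There the two cases need different arguments, one of them based on work of
Zelenyuk~\cite{Zel06}. The reindexing of $f$ in our proof of Proposition~\ref{main} follows the
proof of \cite[Lemma~1]{Sip14}, which is due to Reznichenko. Thin sets are a standard notion; see,
e.g.,~\cite{LP}.

Section~\ref{s1} contains the counting lemma. Section~\ref{s2} applies it to arbitrary countable
topological groups, and Section~\ref{s3} to Boolean ones, that is, to groups satisfying $x^2=e$.
Section~\ref{s4} treats extremally disconnected groups and gives a partial answer to a question
from~\cite{RS}.

A free filter on $\omega$ is \emph{rapid} if, for each $f\colon\omega\to\omega$, it has a member
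$A=\{a_0<a_1<\cdots\}$ with $a_k>f(k)$ for all $k$, that is, with
\[
|A\cap[0,f(k)]|\le k\qquad\text{for all }k\in\omega.
\]
It suffices to consider increasing $f$. Every ultrafilter extending a rapid filter is rapid.
The notion is transferred to other countable sets by any bijection with~$\omega$.

All topological groups are Hausdorff, and $e$ denotes the identity element. For a countable
nondiscrete group $G$, the \emph{neighborhood filter} $\mathscr N$ is understood to be the free
filter generated by the sets $V\setminus\{e\}$, where $V$ is a neighborhood of $e$. If
$\pi\colon G\to\omega$ is finite-to-one, then the sets $\pi(V\setminus\{e\})$ generate a free
filter on $\omega$, denoted by $\pi(\mathscr N)$.

\section{Thin sets and product-free sets}\label{s1}

In this section $G$ is a countably infinite group without topology.

\begin{definition}
A set $S\subset G$ is \emph{product-free} if $S\cap SS=\varnothing$. A set $T\subset G$ is
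\emph{thin} if $T\cap gT$ is finite for every $g\ne e$. A finite-to-one map
$\pi\colon G\to\omega$ is \emph{adapted to} $T$ if
\begin{equation}\label{adapted}
\pi(a)\le 1+\max\{\pi(x),\pi(y)\}\qquad\text{whenever $x\ne y$ and $a\in xT\cap yT$.}
\end{equation}
\end{definition}

Every thin set $T$ has an adapted map. Indeed, $xT\cap yT$ is finite for $x\ne y$, so we can write
$G$ as the union of finite sets $K_0\subset K_1\subset\cdots$ such that $xT\cap yT\subset K_{m+1}$
for all distinct $x,y\in K_m$. Put $\pi(x)=\min\{m: x\in K_m\}$.

Define an increasing sequence of integers by $r_0=3$ and $r_n=3+nr_{n-1}$.

\begin{lemma}\label{count}
Let $\pi$ be adapted to $T$, and let $S_1,\dots,S_n$ be product-free, where $n\ge0$. If $\pi$ is
one-to-one on a finite set $P\subset G$ and
\[
P^{-1}P\subset\{e\}\cup T\cup S_1\cup\dots\cup S_n,
\]
then $|P|\le r_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Assume that $P\ne\varnothing$, and let $a$ be the point of $P$ at which
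$\pi$ is largest. Then $P$ is covered by the sets
\[
Q=\{x\in P: x^{-1}a\in\{e\}\cup T\}\quad\text{and}\quad
P_i=\{x\in P: x^{-1}a\in S_i\},\quad 1\le i\le n.
\]
At most two points of $Q$ satisfy $\pi(x)\ge\pi(a)-1$, and by~\eqref{adapted} at most one satisfies
$\pi(x)<\pi(a)-1$. Thus $|Q|\le3$, which settles the case $n=0$. For $x,y\in P_i$, the identity
$(x^{-1}y)(y^{-1}a)=x^{-1}a$ shows that $x^{-1}y\notin S_i$. Hence $P_i$ satisfies the hypothesis
with $S_i$ omitted, and $|P|\le 3+nr_{n-1}$.
\end{proof}

\section{Discrete sets in topological groups}\label{s2}

Given a family $\mathscr S$ of subsets of a group $G$, we call a set $D\subset G\setminus\{e\}$
\emph{$\mathscr S$-finite} if $D\cap S$ is finite for each $S\in\mathscr S$.

\begin{proposition}\label{main}
Let $G$ be a countable nondiscrete topological group, let $\mathscr S=\{S_1,S_2,\dots\}$ be a
family of product-free subsets of $G$, and let $\pi$ be adapted to a set $T\subset G$. Then either
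some $\mathscr S$-finite set disjoint from $T$ has $e$ in its closure, or $\pi(\mathscr N)$ is
rapid.
\end{proposition}

\begin{proof}
Suppose that the first alternative fails, and let $f\colon\omega\to\omega$ be increasing. Consider
the finite sets $F_n=\{x\in G:\pi(x)\le f(r_{n+1})\}$ and put
\[
D=\bigcup_{n\in\omega}\Bigl(F_n^{-1}F_n\setminus
\bigl(\{e\}\cup T\cup S_1\cup\dots\cup S_n\bigr)\Bigr).
\]
Only the terms with $n<i$ can meet $S_i$, so $D$ is $\mathscr S$-finite. It is also disjoint from
$T$. Therefore $e\notin\overline D$, and there is a neighborhood $V$ of $e$ with
$V^{-1}V\cap D=\varnothing$. We may assume that $V\cap F_0\subset\{e\}$.

Let $A=\pi(V\setminus\{e\})$. By the choice of $V$, Lemma~\ref{count} applies to every
$P\subset V\cap F_n$ on which $\pi$ is one-to-one. So, for $r_n\le k<r_{n+1}$, we have
\[
|A\cap[0,f(k)]|\le|\pi(V\cap F_n)|\le r_n\le k.
\]
For $k<r_0$, the set $A\cap[0,f(k)]$ is empty, because $V\cap F_0\subset\{e\}$. Thus
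$\pi(\mathscr N)$ is rapid.
\end{proof}

In any topological group, each $g\ne e$ has a product-free open neighborhood $W_g$: take disjoint
open sets $O\ni g$ and $O'\ni g^2$, and choose $W_g\subset O$ with $W_gW_g\subset O'$. A set which
meets $W_g$ in finitely many points does not accumulate at $g$. Hence:
\begin{itemize}
\item[$(*)$]
\emph{if $\mathscr S$ contains $W_g$ for all $g\ne e$, then every $\mathscr S$-finite set is closed
and discrete in $G\setminus\{e\}$.}
\end{itemize}

\begin{theorem}[{\cite[Theorem~2.6]{RS}}]\label{one}
Let $G$ be a countable nondiscrete topological group for which $\mathscr N$ is not rapid. Then
$G\setminus\{e\}$ contains a discrete set whose only limit point in $G$ is~$e$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{main} to $\mathscr S=\{W_g:g\ne e\}$, $T=\varnothing$, and any bijection
$\pi\colon G\to\omega$, and then use~$(*)$.
\end{proof}

\section{Discrete sets in Boolean groups}\label{s3}

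In a Boolean group, $\mathscr S$ can be chosen so that every $\mathscr S$-finite set is thin and
can therefore serve as $T$. The hypothesis on $\mathscr N$ below holds automatically if there are
no rapid ultrafilters, so the following theorem contains \cite[Theorem~3.3]{RS}.

\begin{theorem}\label{two}
Let $G$ be a countable nondiscrete Boolean topological group such that $\pi(\mathscr N)$ is not
rapid for any finite-to-one $\pi\colon G\to\omega$. Then $G\setminus\{e\}$ contains two disjoint
discrete sets, each having $e$ as its only limit point in~$G$.
\end{theorem}

\begin{proof}
Since $G$ is a vector space over the two-element field, each $g\ne e$ lies outside some subgroup
$H_g$ of index~$2$. The coset $G\setminus H_g$ is product-free. Let $\mathscr S$ consist of all the
sets $W_g$ and $G\setminus H_g$. Every $\mathscr S$-finite set $T$ is thin: the points $t$ and $gt$
cannot both lie in $H_g$, so $T\cap gT\subset E\cup gE$ for the finite set $E=T\setminus H_g$.

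Proposition~\ref{main} now says that, for every $\mathscr S$-finite set $T$, there is an
$\mathscr S$-finite set which is disjoint from $T$ and has $e$ in its closure. Taking
$T=\varnothing$ gives one such set $D_1$, and taking $T=D_1$ gives another, $D_2$. By~$(*)$, the
sets $D_1$ and $D_2$ are as required.
\end{proof}

\section{Consequences and a question}\label{s4}

As in \cite{RS}, we pass to Boolean groups by a theorem of Malykhin~\cite{Malykhin}. For
completeness we recall the known proof (cf.~\cite{Arh00}).

\begin{lemma}[Malykhin]\label{Mal}
An extremally disconnected topological group $G$ has an open Boolean subgroup.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal open set $O$ with $O\cap O^{-1}=\varnothing$. Its closure is
also open and disjoint from its inverse, so $O$ is closed. Thus $B=G\setminus(O\cup O^{-1})$ is a
symmetric open neighborhood of $e$. Each $x\in B$ satisfies $x=x^{-1}$, since otherwise a small
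neighborhood of $x$ could be added to $O$. If $V$ is a neighborhood of $e$ with $VV\subset B$, then
$x^2=y^2=(xy)^2=e$, and hence $xy=yx$, for all $x,y\in V$. So $V$ generates an open Boolean
subgroup.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~4.6]{RS}}]\label{ED}
If $G$ is a countable nondiscrete extremally disconnected topological group, then
$\pi(\mathscr N)$ is rapid for some finite-to-one $\pi\colon G\to\omega$. In particular, there is a
rapid ultrafilter.
\end{corollary}

\begin{proof}
An open subgroup of $G$ is nondiscrete and extremally disconnected, and a finite-to-one map from it
to $\omega$ extends to a finite-to-one map on $G$ with the same image filter. By Lemma~\ref{Mal}, we
may therefore assume that $G$ is Boolean. If no $\pi(\mathscr N)$ is rapid, then Theorem~\ref{two}
gives two disjoint closed subsets of $G\setminus\{e\}$, both accumulating at $e$. The space
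$G\setminus\{e\}$ is countable and regular, hence normal, so these sets lie in disjoint open sets.
The closures of these open sets in $G$ meet at $e$, which contradicts extremal disconnectedness.
\end{proof}

Problem~4.2 of \cite{RS} asks for a ZFC example of a countable nondiscrete group in which no two
disjoint discrete sets have the same unique limit point. It is noted there that an example cannot
be Boolean. Our proof excludes many more groups.

\begin{corollary}\label{MAP}
Theorem~\ref{two} remains true if, instead of being Boolean, $G$ has enough homomorphisms to compact
groups, continuous or not, to separate its points. In particular, it holds for Abelian groups and
for residually finite groups.
\end{corollary}

\begin{proof}
For $g\ne e$, take a homomorphism $\varphi$ from $G$ to a compact group $K$ and an open neighborhood
$O$ of the identity of $K$ such that $\varphi(g)\notin OO^{-1}$. Put $H_g=\varphi^{-1}(O)$. As
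before, $t$ and $gt$ cannot both lie in $H_g$. The compact set $K\setminus O$ is covered by finitely
many product-free open sets. Their preimages are product-free and cover $G\setminus H_g$. Put these
preimages into $\mathscr S$ in place of $G\setminus H_g$; the rest of the proof of
Theorem~\ref{two} is unchanged.
\end{proof}

The algebraic hypothesis serves only to make $\mathscr S$-finite sets thin. A positive answer to
the following question would settle \cite[Problem~4.2]{RS} in the negative.

\begin{problem}
Does Theorem~\ref{two} hold with no algebraic assumption on $G$?
\end{problem}

\end{document}
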